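# $SU(N)$ Skyrmions at finite Baryon density approach the BPS bound at large $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lowest energy per Baryon of the $SU(N)$ Skyrme model in flat space tends to the Faddeev–Bogomolny (BPS) bound as $N\to\infty$, at least as fast as an inverse power of $N$. In units of the bound, the analytic $SU(N)$ lasagna solutions give $2.005$ at best, and the lowest value previously known for any Skyrme field is that of the $SU(2)$ crystal, about $1.036$. We construct stacks of Baryonic layers whose energy per Baryon tends to $1$, and deduce the existence of static, triply periodic weak solutions with the same property. For every fixed $N$ there is a strictly positive gap above the bound, uniform in the Baryon number. Hence, at large $N$, these solutions are not embeddings of $SU(2)$ or of any other fixed $SU(M)$.

## I. Introduction

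The Skyrme model [1] describes Baryons as topological solitons of an $SU(N)$-valued field, where $N$ is the number of flavours. In suitable units its energy and Baryon number satisfy $E\ge |B|$ [2]. The bound is attained on a three-sphere, but not in flat space [3]. The lowest value of $E/B$ is the energy per Baryon of classical Skyrmion matter, and it is natural to ask how it depends on $N$.

Alvarez, Cacciatori, Canfora and Cerchiai [4] asked whether Skyrmions come closer to the bound when $N$ is large. They constructed analytic lasagna-shaped solutions in a box for every $N$. The best of these have
$$E/B=\pi(1+2\sqrt2)/6\approx 2.005,$$
independently of $N$. The construction was later extended to spaghetti phases and to other Lie groups [5,6]. Static analytic $SU(2)$ layers reach $1.411$ [7], and non-embedded $SU(N)$ configurations have been obtained from harmonic maps [8]. To our knowledge, the lowest value reported for any $N$ is the numerical one for the $SU(2)$ half-Skyrmion crystal [9], quoted between $1.036$ and $1.038$ [10]. Lower values have been obtained by modifying the model [11].

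Here we show that, in the unmodified model, the lowest energy per Baryon tends to $1$ as $N\to\infty$, which is optimal. Unlike the solutions of [4], ours are not given in closed form. We construct fields of low energy and then obtain solutions by minimization.

We use an Euler-type Ansatz, as in [4], with an arbitrary unitary matrix as the middle factor. Three other ideas come from earlier work. We cut spin multiplets with the smooth projections of Coifman and Meyer [12]. We reconnect the pieces by rotating direct summands into each other, a device familiar from K-theory and from the theory of almost commuting matrices [13], where Herrera [14] has applied it to representations of $su(2)$. Finally, we use the existence theorem of Auckly and Kapitanski [15].

## II. Skyrme action

The action is
$$S=\frac K4\int d^4x\ \mathrm{tr}\Big(R^\mu R_\mu+\frac\lambda8[R_\mu,R_\nu][R^\mu,R^\nu]\Big),\qquad R_\mu=U^{-1}\partial_\mu U .$$
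We set $\lambda=4$ and $K=(12\pi^2)^{-1}$, which gives the same unit of energy as in [4]. For a $d\times d$ matrix we write $|Y|^2=\mathrm{tr}\,Y^\dagger Y$ and $\|Y\|_2=|Y|/\sqrt d$, and we denote the operator norm by $\|Y\|$.

For a static field put $F_i=\frac12\epsilon_{ikl}[R_k,R_l]$, so that $\mathrm{curl}\,R=-F$. Then
$$E=\frac1{48\pi^2}\int e\,d^3x,\qquad B=\frac1{8\pi^2}\int b\,d^3x, \tag{2.1}$$
where $e=\sum_i(|R_i|^2+|F_i|^2)$ and $b=\mathrm{tr}(R_1[R_2,R_3])$. The BPS bound follows from
$$\sum_i|R_i\pm F_i|^2=e\mp6b. \tag{2.2}$$

### A. The energy per Baryon

Let $g_N$ be the infimum of $E/B$ over Lipschitz maps $U:\mathbb R^3\to SU(N)$ that equal $1$ outside a compact set and have $B>0$. It is non-increasing in $N$. Our main result is the following.

**Proposition 1.** *There is an absolute constant $C$ such that, with $c=10^{-4}$, the following statements hold.*

*(i) For every $N\ge2$,*
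$$1<g_N\le1+CN^{-c}.$$

*(ii) For every $N\ge 2$ the Skyrme equations have a static, triply periodic weak solution with $B>0$ per cell and $E/B\le1+CN^{-c}$. It minimizes the energy on its period torus at fixed $B$.*

*(iii) Given $M\ge2$, for all large $N$ the currents of these solutions do not lie in any subalgebra isomorphic to $su(M)$.*

This cannot be achieved within the family of [4]. After optimization over the box, its energy per Baryon is ([4], Appendix G)
$$g=\frac{\pi}{3\sqrt2}\Big(2+\frac{\sqrt{\mathcal Q\;\varepsilon^T\mathsf C^{-1}\varepsilon}}{\sum_k|c_k|^2}\Big),\qquad
\mathcal Q=\sum_k|c_k|^4+\frac12\sum_k(1-3\varepsilon_k\varepsilon_{k+1})|c_kc_{k+1}|^2 .$$
Here $\mathsf C$ is the Cartan matrix, the $\varepsilon_k$ are signs and the $c_k$ are complex parameters. With $y_k=\varepsilon_k|c_k|^2$ we have
$$2\mathcal Q-y^T\mathsf Cy=\sum_k(1-\varepsilon_k\varepsilon_{k+1})|c_kc_{k+1}|^2\ge0 .$$
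The Cauchy–Schwarz inequality then gives $\sum_k|c_k|^2=\varepsilon^Ty\le(2\mathcal Q\,\varepsilon^T\mathsf C^{-1}\varepsilon)^{1/2}$. Thus $g\ge\pi(1+2\sqrt2)/6$ for all $N$ and all signs, as conjectured in [4].

## III. Local layers

We use coordinates $(x,y,z)$ and temporarily allow values in $U(d)$, calling $d$ the *size*. Split $e=\mathcal K+\mathcal V$, with
$$\mathcal K=|F_1|^2+|F_2|^2+|R_3|^2,\qquad \mathcal V=|R_1|^2+|R_2|^2+|F_3|^2 .$$
A *layer* is a continuous, piecewise smooth field on $\mathbb R^2\times[z_0,z_1]$ for which $\mathcal K,\mathcal V,b$ depend only on $z$. Its restrictions to fixed $z$ are its *slices*. Its *length* and *charge* are
$$\ell=\int\sqrt{\mathcal K\mathcal V}\,dz,\qquad\mathcal B=\int b\,dz .$$
Both are invariant under increasing reparametrizations of $z$. By Cauchy–Schwarz, $3|\mathcal B|\le\ell$.

Two slices are *equivalent* if they differ by constant unitary factors on the left and on the right. Such factors do not change $\mathcal K,\mathcal V,b$, so layers can be joined along equivalent slices. A layer is *closed* if its end slices are equivalent.

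**Proposition 2.** *If a closed layer of size $d$ has $\mathcal B>0$, then $g_{2d}\le\ell/(3\mathcal B)$.*

*Proof.* Reparametrize by $dz'/dz=\sqrt{(\mathcal K+\kappa)/(\mathcal V+\kappa)}$ with $\kappa>0$. Then
$$\int e\,dz'\le2\int\sqrt{(\mathcal K+\kappa)(\mathcal V+\kappa)}\,dz,$$
and the right side tends to $2\ell$ as $\kappa\to0$. Stack copies of the layer to fill $\mathbb R^3$, and replace $U$ by $U\oplus\bar U\in SU(2d)$, which doubles both $e$ and $b$. By (2.1), the ratio of mean energy density to mean Baryon density of this Lipschitz field is at most $\ell/(3\mathcal B)+o(1)$.

Restrict the field to $[0,L]^3$, with $L$ an integer, and set it equal to $1$ outside $(-1,L+1)^3$. Since $SU(2d)$ is connected and $\pi_1=\pi_2=0$, it extends successively over the edges, faces and cubes of the unit lattice in the shell.

The Lipschitz constant can be bounded independently of $L$. Indeed, the boundary data on a cell with a given Lipschitz bound form a compact set in the uniform norm. It suffices to extend a finite net of such data, and to join any other datum to a nearby one by short geodesics. The shell therefore contributes $O(L^2)$ to $E$ and $B$. Let $L\to\infty$ and then $\kappa\to0$. $\square$

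We will use three rules, which follow directly from the definitions.

1. Under direct sums, $\mathcal K,\mathcal V,b$ add.
2. Under tensor products, their values per unit size add, provided one factor has traceless currents.
3. The *mirror* $\tilde U(x,y,z)=U(-x,-y,z)^{-1}$ has the same $\mathcal K$ and $\mathcal V$ as $U$, and the opposite $b$.

### A. Explicit layers

To a *pair* $X=(P,Q)$ of Hermitian matrices we associate the slice $e^{ixP}e^{iyQ}$. Simultaneously conjugate pairs give equivalent slices and will be identified. We write $nX$ for the direct sum of $n$ copies of $X$.

Consider the Ansatz
$$U=e^{ixP}\,W(z)\,e^{iyQ} \tag{3.1}$$
with $W$ unitary. Its slice at $z$ is equivalent to that of $(P(z),Q)$, where $P(z)=W^{-1}PW$, so we call (3.1) a *path* of pairs. With $h=W^{-1}\partial_zW$, the three currents are $iP(z)$, $iQ$ and $h$, all conjugated by $e^{-iyQ}$. Hence
$$\begin{aligned}
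\mathcal K&=|h|^2+|[h,P(z)]|^2+|[h,Q]|^2,\\
\mathcal V&=|P|^2+|Q|^2+|[P(z),Q]|^2,\\
b&=\partial_z\,\mathrm{tr}\big(P(z)Q\big).
\end{aligned} \tag{3.2}$$

Let $J_a$, with $[J_1,J_2]=iJ_3$ and cyclic permutations, generate a possibly reducible representation of $su(2)$ of size $d_0$. Put $\sigma=\|J_a\|_2$. The *tilt* is the layer
$$u_\theta=e^{ixJ_1}e^{i\theta J_3}e^{iyJ_2},\qquad z=\theta\in[-\eta,\eta].$$
Here $P(\theta)=J_1\cos\theta+J_2\sin\theta$, and
$$\mathcal K=3d_0\sigma^2,\qquad\mathcal V=(2+\cos^2\theta)\,d_0\sigma^2,\qquad b=d_0\sigma^2\cos\theta . \tag{3.3}$$
Thus $\ell/(3\mathcal B)\to1$ as $\eta\to0$. However, this layer is not closed.

### B. Exchange moves

**Proposition 3.** *Let $P_1,P_2,Q_1,Q_2$ be Hermitian, of size $d$ and norm $O(j)$, where $j\ge1$. Set*
$$X=(P_1,Q_1)\oplus(P_2,Q_2),\qquad X'=(P_2,Q_1)\oplus(P_1,Q_2),$$
*and $\Delta P=P_2-P_1$, $\Delta Q=Q_2-Q_1$.*

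*(a) Suppose that $\|\Delta P\|,\|\Delta Q\|=O(m)$ and all $\|[P_a,Q_b]\|=O(m^2)$, where $m^2\ge j$. Then there is a path from $X$ to $X'$ with $\mathcal K=O(dm^2)$ and $\mathcal V=O(dm^4)$.*

*(b) Suppose that $\|\Delta P\|_2,\|\Delta Q\|_2=O(\rho)$ and all $\|[P_a,Q_b]\|=O(j)$, where $\rho$ is a positive integer. Then there are an auxiliary pair $Z$ of size $2\rho d$ and a path from $\rho X\oplus Z$ to $\rho X'\oplus Z$ with $\mathcal K=O(\rho^3d)$ and $\mathcal V=O(\rho dj^2)$.*

*In both cases $z$ ranges over an interval of length at most $2\pi$.*

*Proof.* In case (a) put $\rho=\frac12$. Let $\phi(u)=\frac12+\frac u{2\rho}$ for $|u|\le\rho$, continued as the constants $0$ and $1$ outside. Let $L_a$ be spin matrices of spin at most $2\rho$, and put $\phi_z=e^{-izL_2}\phi(L_3)e^{izL_2}$. Consider the path
$$P(z)=P_1\otimes1+\Delta P\otimes\phi_z,\qquad Q=Q_1\otimes1+\Delta Q\otimes\phi_0,\qquad 0\le z\le\pi,$$
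for which $h=1\otimes iL_2$.

For Hermitian $A$, an eigenbasis of $A$ shows that $|[\phi(A),Y]|\le|[A,Y]|/(2\rho)$. Therefore $\|[L_2,\phi_z]\|_2\le1$ and $\|[\phi_z,\phi_0]\|_2\le1/(2\rho)$. Per unit size, $\mathcal K$ is thus at most $4\rho^2+\|\Delta P\|_2^2+\|\Delta Q\|_2^2$. Moreover,
$$\begin{aligned}[P(z),Q]={}&[P_1,Q_1]\otimes1+[\Delta P,Q_1]\otimes\phi_z+[P_1,\Delta Q]\otimes\phi_0\\&+[\Delta P,\Delta Q]\otimes\phi_z\phi_0+\Delta Q\,\Delta P\otimes[\phi_z,\phi_0],\end{aligned}$$
so that
$$\|[P(z),Q]\|_2\le9\max_{a,b}\|[P_a,Q_b]\|+\frac{\|\Delta Q\|\,\|\Delta P\|_2}{2\rho}.$$
These inequalities give the stated estimates.

It remains to identify the end points, using $\phi_\pi=1-\phi_0$. In case (a), spin $\frac12$ joins $X$ to $X'$. In case (b), spin $2\rho-\frac12$ joins $\rho X\oplus Z$ to $\rho X'\oplus Z'$, where $Z$ and $Z'$ are the summands with $|L_3|<\rho$. The same path with spin $\rho-\frac12$ joins $Z$ to $Z'$, and we run it backwards. $\square$

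## IV. Global solutions

### A. Statement of the problem

We must close the tilt using negligible additional length. There are two difficulties.

First, undoing the tilt directly costs as much as performing it. We will instead transfer it to an abelian tensor factor, by exchange moves that are cheap when the spins are large.

Second, (3.2) shows that a closed path of pairs has no charge. We will therefore alternate (3.1) with its mirror. The abelian factor is its own mirror, so the two kinds of layer can act on it in turn and restore it.

### B. Choice of the matrices

Let $1/\eta$ be a large even integer, and set
$$s=\sin\eta,\quad\delta=\eta^{18},\quad t=\delta^{-5},\quad j=t^{17},\quad m=t^{11},\quad\mu=t^7,\quad\rho=\eta^6j .$$
From now on, implied constants are independent of $\eta$.

Let $J_a$ be the representation that contains the spin $jr$ with multiplicity
$$\big\lceil t\,r\,e^{-r^2/2\eta^2}\big\rceil,\qquad r\in t^{-1}\mathbb Z,\quad0<r\le\tfrac12 .$$
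On a second space, let $S$ be the diagonal matrix that has the eigenvalue $j\zeta$ with multiplicity
$$\big\lceil t\,e^{-\zeta^2/2s\eta^2}\big\rceil,\qquad\zeta\in t^{-1}\mathbb Z,\quad|\zeta|\le\tfrac12 .$$
The first space has size $d_0=O(t^{19})$, and the tensor product has size $d=O(t^{21})$. Comparing the sums with Gaussian integrals gives
$$\sigma^2=\eta^2j^2(1+o(1)),\qquad\|S\|_2^2=O(\eta\sigma^2). \tag{4.1}$$

On the tensor product, define $X_\pm=(P_\pm,Q)$ by
$$P_\pm=J_1\cos\eta\pm(sJ_2-S),\qquad Q=J_2+S .$$
The slice of $X_\pm$ is equivalent to $u_{\pm\eta}\otimes v_\mp$, where
$$v_\pm=e^{i(\pm x+y)S}=\tilde v_\pm .$$

We call two pairs $(P_1,Q_1)$ and $(P_2,Q_2)$ *matched* if there are unitaries $\Pi,\Pi'$ with
$$\begin{aligned}
\Pi Q_1\Pi^{-1}&=Q_2,&\quad\|\Pi P_1\Pi^{-1}-P_2\|_2&=O(\delta j),\\
\Pi'P_1\Pi'^{-1}&=P_2,&\quad\|\Pi'Q_1\Pi'^{-1}-Q_2\|_2&=O(\delta j).
\end{aligned}$$
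We need three technical facts, proved in Appendices A, B and C.

**Proposition 4.** *The pairs $X_+$ and $X_-$ are matched.*

**Proposition 5.** *Let $(P,Q)$ be $X_+$ or $X_-$. There are Hermitian matrices $\hat P,\check P,P^\flat,P'$ within $O(m)$ of $P$, and $\hat Q,Q^\flat,Q'$ within $O(m)$ of $Q$, in operator norm, with the following properties.*

*(i) Each of $(P^\flat,\hat Q)$, $(\hat P,Q^\flat)$, $(P',\hat Q)$, $(P',Q')$ and $(\check P,Q')$ is a commuting pair.*

*(ii) $\|[P^\flat,Q]\|$ and $\|[P,Q^\flat]\|$ are $O(j)$, while $\|[P,\hat Q]\|$ and $\|[\hat P,\hat Q]\|$ are $O(m^2)$.*

*(iii) $\check P=T^{-1}\hat PT$ for a unitary $T$ with $\|T-1\|=O(1/j)$.*

*(iv) For each integer $l$, $\hat Q=lm$ on the spectral subspace $|Q-lm|\le m/2-\mu$. The same holds for $\hat P$ and $P$.*

**Proposition 6.** *If $D$ and $D'$ are matched commuting pairs of norm $O(j)$, then $2\rho D$ can be changed into $2\rho D'$ by four exchanges of type (b).*

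### C. Undoing the tilt

**Proposition 7.** *There are a pair $Z$ of size $O(\rho d)$, with $\mathcal V(Z)=O(\rho dj^2)$, and a path from $2\rho X_+\oplus Z$ to $2\rho X_-\oplus Z$ such that*
$$\int\sqrt{\mathcal K\,(\mathcal V+\rho dj^2)}\,dz=O(\eta^6\rho dj^2). \tag{4.2}$$

*Proof.* Let $G_l$ and $G'_l$ be the spectral projections of $Q$ and $P_+$ on the subspaces in Proposition 5(iv). With $\Pi,\Pi'$ from Proposition 4, put
$$P_+^\circ=\sum_lG_lP_+G_l,\quad P_-^\circ=\Pi P_+^\circ\Pi^{-1},\qquad Q_+^\circ=\sum_lG'_lQG'_l,\quad Q_-^\circ=\Pi'Q_+^\circ\Pi'^{-1}.$$
On each multiplet, each of $P_+,Q$ is tridiagonal in an eigenbasis of the other. The projections alter a fraction $O(\mu/m)=O(t^{-4})$ of the rows. Consequently, for either sign,
$$\|P^\circ-P\|_2,\ \|Q^\circ-Q\|_2=O(\delta j).$$
Since $\|[P,Q]\|\le j$, we also have $\|[P^\circ,Q]\|,\|[P,Q^\circ]\|\le j$. Proposition 5(iv) gives $[P^\circ,\hat Q]=[\hat P,Q^\circ]=0$. By construction, the pair
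$$Y=(P^\circ,Q)\oplus(P,Q^\circ)$$
is the same for both signs, up to conjugation.

For either sign, perform the following moves. Commuting pairs are underlined.
$$\begin{aligned}
(P,Q)\oplus\underline{(P^\flat,\hat Q)}&\to(P^\flat,Q)\oplus(P,\hat Q),\\
(P,\hat Q)\oplus\underline{(\hat P,Q^\flat)}&\to(\hat P,\hat Q)\oplus(P,Q^\flat),\\
(\hat P,\hat Q)&\to(\check P,\hat Q),\\
(\check P,\hat Q)\oplus\underline{(P',Q')}&\to\underline{(P',\hat Q)}\oplus\underline{(\check P,Q')},\\
(P^\flat,Q)\oplus\underline{(P^\circ,\hat Q)}&\to(P^\circ,Q)\oplus\underline{(P^\flat,\hat Q)},\\
(P,Q^\flat)\oplus\underline{(\hat P,Q^\circ)}&\to\underline{(\hat P,Q^\flat)}\oplus(P,Q^\circ).
\end{aligned}$$
The first, second and fourth moves are exchanges of type (a). The third uses $W=e^{z\log T}$ and obeys the same estimates. The last two are of type (b). We apply every move to $2\rho$ copies at once, and suppress this multiplicity in the notation.

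Let $I_\pm$ be the sum of the five underlined pairs on the left, and $O_\pm$ the sum of the four on the right. We have joined $X_\pm\oplus I_\pm$ to $Y\oplus O_\pm$. Running the moves forwards for $+$ and backwards for $-$ gives
$$X_+\oplus D\ \to\ X_-\oplus D',\qquad D=I_+\oplus O_-,\quad D'=I_-\oplus O_+ .$$

We claim that $D$ and $D'$ are matched. The second entries of $I_\pm$ are $\hat Q,Q^\flat,Q',\hat Q,Q^\circ$, and the first four of these are the second entries of $O_\pm$. Pair off those summands, and use $\Pi'$ on the remaining one, which carries $Q_+^\circ$ to $Q^\circ_-$. The second entries of $D$ and $D'$ then agree exactly. The first entries agree within $O(\delta j)$, because each is that close to $P_\pm$ and $\Pi'$ carries $P_+$ to $P_-$.

Likewise, the first entries of $I_\pm$ are $P^\flat,\hat P,P',P^\circ,\hat P$, and those of $O_\pm$ are $P',\check P,P^\flat,\hat P$. They are paired off in the same way, using $T$ for $\check P$ and $\Pi$ for $P^\circ$. This proves the claim, and Proposition 6 now changes $D'$ back into $D$.

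Let $Z$ be the sum of $2\rho D$ and the auxiliary pairs of all the exchanges of type (b). There is a bounded number of moves. During the first four moves and their reverses, the integrand of (4.2), including all idle summands, is $O(\rho dm^3)=O(\rho dj^2/t)$. During the remaining moves all idle summands have commutators $O(j)$ in $\|\cdot\|_2$, so the integrand is $O(\rho^2dj)=O(\eta^6\rho dj^2)$. $\square$

### D. Solving the periodicity problem

Consider $2\rho$ copies of the following cycle, which together have size $d_*=2\rho dd_0$:
$$\begin{aligned}
u_{-\eta}\otimes v_-\otimes\tilde u_{\eta}\ &\to\ u_{\eta}\otimes v_-\otimes\tilde u_{-\eta}\\
&\to\ u_{-\eta}\otimes v_+\otimes\tilde u_{-\eta}\\
&\to\ u_{-\eta}\otimes v_-\otimes\tilde u_{\eta}.
\end{aligned}$$
The first arrow is the double tilt $u_\theta\otimes v_-\otimes\tilde u_{-\theta}$. The second is the path of Proposition 7, tensored with $\tilde u_{-\eta}$. The third is the mirror of that path, run backwards on the last two factors and tensored with $u_{-\eta}$. The last two arrows use, and restore, the summands $Z\otimes\tilde u_{-\eta}$ and $u_{-\eta}\otimes\tilde Z$.

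Take $n=\eta^{-3}$ such blocks and only one copy of these two auxiliary summands. Perform the first arrow on all blocks simultaneously. Then perform the other two arrows on one block at a time. The result is a closed layer.

During the first arrow, (3.3) and (4.1) give
$$\begin{aligned}
\mathcal K&=6nd_*\sigma^2,\qquad b=2nd_*\sigma^2\cos\theta,\\
\mathcal V&\le nd_*\big(6\sigma^2+2\|S\|_2^2\big)+O(d_*j^2)=6nd_*\sigma^2\,(1+O(\eta)).
\end{aligned}$$
This part has charge $\mathcal B_0=4nd_*\sigma^2\sin\eta$, which is comparable to $d_*j^2$, and length at most $3\mathcal B_0(1+O(\eta))$.

During each of the other $2n$ steps, the idle summands and the idle tensor factor add $O(nd_*j^2)$ to $\mathcal V$. By (4.2), each step has length $O(\sqrt n\,\eta^6d_*j^2)$. Their total length is
$$O(n^{3/2}\eta^6d_*j^2)=O(\eta^{3/2}\mathcal B_0).$$
Since $3|\mathcal B|\le\ell$, their total charge obeys the same bound.

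The closed layer therefore has $\mathcal B>0$ and $\ell/(3\mathcal B)\le1+O(\eta)$. Its size is $O(nd_*)=O(t^{58})=O(\eta^{-5220})$. Proposition 2 and the monotonicity of $g_N$ give
$$g_N\le1+O(N^{-1/5220}). \tag{4.3}$$
This proves the upper bound in Proposition 1(i). Small values of $N$ are covered by enlarging $C$.

### E. Static solutions

By (4.3), there is a field equal to $1$ outside a cube, with $B>0$ and $E/B\le1+CN^{-c}$. Regard it as a field on a cubic torus.

Auckly and Kapitanski [15] proved the following result. For maps from a closed three-manifold to a compact Lie group, the homotopy invariants are defined for all maps of finite Skyrme energy, and the energy has a minimizer for each value they take on smooth maps. For $SU(N)$ the only invariant is $B$.

We obtain a minimizer $U$ with the same Baryon number as our field and no greater energy. For smooth periodic $\chi$ with values in $su(N)$, the fields $Ue^{\tau\chi}$ have finite energy, which is differentiable in $\tau$. They also have the same $B$: the identity $B(UV)=B(U)+B(V)$, for smooth $V$, uses only $\mathrm{curl}\,R=-F$ in the sense of distributions. Thus $U$ is a weak solution, which proves Proposition 1(ii).

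## V. Back to finite $N$

The next result strengthens the non-attainment of the bound [3] to a uniform gap.

**Proposition 8.** *For every $M\ge2$ there is $\gamma_M>0$ with the following property. Every $su(M)$-valued current of finite energy on $\mathbb R^3$ or on a flat torus, with $\mathrm{curl}\,R=-F$, satisfies $E\ge(1+\gamma_M)|B|$.*

*Proof.* We first show that
$$|b|\le C_M\,e^{3/4}. \tag{5.1}$$
Write $-iR_1=a_0+\sum_ka_kH_k$, where the $a_k>0$ are the gaps in its spectrum and $H_k$ projects on the eigenvalues above the $k$-th gap. Then $|b|\le\sum_ka_k|\mathrm{tr}\,H_kF_1|$. We have $|\mathrm{tr}\,H_kF_1|\le\sqrt{Me}$. This trace involves only the blocks of $R_2$ and $R_3$ that cross the gap, so it is also at most $2|F_2||F_3|/a_k^2\le e/a_k^2$. The geometric mean of the two bounds gives (5.1). With $\Delta=R+F$, equation (2.2) then implies
$$e\le2|\Delta|^2+C'_M. \tag{5.2}$$

Suppose that the proposition fails. After a reflection if needed, there is a sequence of non-zero currents with $\int|\Delta|^2\le\alpha\int e$ and $\alpha\to0^+$. Average over the centres of balls, lifting to $\mathbb R^3$ in the periodic case. This gives concentric balls $\Omega_1,\Omega_2$ of radii $1$ and $2$ with
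$$\int_{\Omega_2}\big(e+|\Delta|^2/\alpha\big)<17a^2,\qquad a^2=\int_{\Omega_1}e .$$
By (5.2), $a$ stays bounded. Translate the balls to the origin and put $r=R/a$. Then $r$ is bounded in $L^2(\Omega_2)$, and
$$r-\mathrm{curl}\,r=r+aF(r)=\Delta/a\to0\quad\text{in }L^2(\Omega_2).$$

Hence $\mathrm{curl}\,r$ is bounded in $L^2$ and $\mathrm{div}\,r\to0$ in $H^{-1}$. By the div–curl lemma [16], a bounded sequence in $L^2$ with divergence and curl precompact in $H^{-1}$ is precompact in $L^2_{\rm loc}$. Along a subsequence, $r$ and $a$ therefore converge, and the limit has $\int_{\Omega_1}|r|^2=\frac12$. The limiting equation $r+aF(r)=0$ forces $a>0$. Thus $R=ar$ is a non-zero solution of
$$\mathrm{curl}\,R=R=-F. \tag{5.3}$$
It satisfies $\nabla^2R=-R$, so it is smooth.

We show that no such solution exists. Put $L_i=\mathrm{ad}\,R_i$, so that $[L_i,L_k]=-\epsilon_{ikl}L_l$. The tensor $\Sigma_{ai}=\partial_aR_i+\frac12[R_a,R_i]$ is symmetric. Applying the derivation $\partial_a+\frac12L_a$ to $R+F=0$ gives
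$$\Sigma_{ai}+\epsilon_{ikl}L_k\Sigma_{al}=0 .$$
The trace and the antisymmetric part of this equation give $\Sigma_{aa}=0$ and $L_i\Sigma_{ai}=0$.

For fixed $a$, the vector $v_i=\Sigma_{ai}$ thus satisfies $L\times v=-v$ and $L\cdot v=0$. Using the commutation relations,
$$v_i=\big(L\times(L\times v)\big)_i=[L_k,L_i]v_k-L_kL_kv_i=v_i-L_kL_kv_i .$$
The $L_k$ are skew-adjoint, so $L_kv_i=0$ and $v=-L\times v=0$. Hence $\partial_aR_i=\frac12\epsilon_{aik}R_k$, which gives $\nabla^2R=-\frac12R$. This contradicts $\nabla^2R=-R\neq0$. $\square$

In particular, $g_N>1$. On a subalgebra isomorphic to $su(M)$, the trace form of $su(N)$ is a multiple of that of $su(M)$, so embedding does not change $E/B$. Statement (iii) of Proposition 1 follows as soon as $CN^{-c}<\gamma_M$, and the proof of Proposition 1 is complete.

## VI. Conclusion and perspectives

The closeness of Skyrmions to the BPS bound does improve with the number of flavours. The gap is positive for each $N$ and vanishes as $N\to\infty$. The limiting value $1$ replaces the value $2.005$ of the lasagna family, and for all sufficiently large $N$ the embedded $SU(2)$ crystal is not the ground state. It also follows that the constant in the BPS bound cannot be improved uniformly in $N$.

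We have not optimized the exponent. The construction needs very large $N$ and gives no new upper bound for $N=3$ or $4$. It concerns the classical massless model, and it does not determine the shape or the smoothness of the minimizers. The true rate of convergence, and the smallest $N$ with $g_N<g_2$, remain open.

## Appendix A: Proof of Proposition 4

Consider a multiplet of spin $jr$ on which $S=j\zeta$, in an eigenbasis of $J_2$ with eigenvalues $k$. With suitable phases, $P_\pm$ is tridiagonal. Its diagonal entries are $\pm(sk-j\zeta)$ and its off-diagonal entries are
$$\tfrac12\cos\eta\,\sqrt{(jr-k)(jr+k+1)} . \tag{A1}$$
Leaving out the top vector, divide the basis into *strips* $j\kappa\le k<j(\kappa+1/t)$, with $\kappa\in t^{-1}\mathbb Z$ and $-r\le\kappa<r$. Label each strip by
$$q=\kappa+\zeta,\qquad\xi=s\kappa-\zeta,\qquad w=\sqrt{r^2-\kappa^2}.$$
The restriction of $Q$ to a strip depends only on $q$. Within a strip, the diagonal and off-diagonal entries of $P_\pm$ are $\pm j\xi$ and $\frac12jw\cos\eta$, up to $O(j/\sqrt t)$.

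The number of strips with given $(r,\zeta,\kappa)$ is $t^2f+O(t)$, where
$$f=r\exp\Big(-\frac{r^2+\zeta^2/s}{2\eta^2}\Big).$$
The total number of strips is thus comparable to $t^5\eta^{9/2}$. At fixed $q$ we have
$$r^2+\frac{\zeta^2}s=w^2+\frac{q^2+\xi^2/s}{1+s},\qquad r\,dr\,d\kappa=\frac{w\,dw\,d\xi}{1+s}.$$
Hence the measure $f\,dr\,d\kappa$ is invariant under $\xi\to-\xi$.

Cover the range of $(\xi,w)$ by a grid of $O(\delta^{-2})$ squares of side $\delta$, symmetric under this reflection. The number of strips with given $q$ and with $(\xi,w)$ in a square $\Omega$ is
$$t^4\int_{(\xi,w)\in\Omega}f\,dr\,d\kappa+O(t^3\eta^{-2}).$$
Indeed, this number is a Riemann sum of mesh $1/t$ for a function with gradient $O(\eta^{-2})$. The region is bounded by finitely many segments and hyperbolic arcs, of total length $O(1)$. Dropping the restrictions $r,|\zeta|\le\frac12$ changes the integral by an amount exponentially small in $\eta^{-2}$.

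We can therefore permute the strips, preserving $q$, so that each goes to the reflected square, apart from a fraction
$$O\Big(\frac{t\cdot\delta^{-2}\cdot t^3\eta^{-2}}{t^5\eta^{9/2}}\Big)=O(\delta^2).$$
Let $\Pi$ be the resulting permutation of the basis, which preserves the order within each strip and fixes the top vectors. It commutes with $Q$.

Each row of $\Pi P_+\Pi^{-1}-P_-$ has a bounded number of non-zero entries. They are $O(\delta j)$, except in the exceptional strips, at the ends of strips and at the top vectors. Those rows form a fraction $O(\delta^2)$, and their entries are $O(j)$. Thus $\|\Pi P_+\Pi^{-1}-P_-\|_2=O(\delta j)$.

Finally, there are unitaries $V_\pm$ whose conjugation interchanges $P_\pm$ and $Q$. They are the rotations by $\pi$ about the bisector of the two spin axes, combined with $S\to-S$ in the case of $V_+$. We take $\Pi'=V_-\Pi V_+$. $\square$

## Appendix B: Proof of Proposition 5

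We work on one multiplet, and all estimates are uniform in the multiplet. Both $P$ and $Q$ have simple integer spectra with end points in $m\mathbb Z$. Each has the tridiagonal form of Appendix A in an eigenbasis of the other, so every construction below also applies with their roles interchanged.

Put $\Lambda=t^{10}$, so that
$$\Lambda=j/\mu=\mu\sqrt{j/m}=m/t .$$
For Hermitian $A$ with eigenprojections $H_l$, write $\mathcal E_A(Y)=\sum_lH_lYH_l$. This map does not increase the operator norm.

### 1. Smooth cuts

A *cut* is a point $c\in(\mathbb Z+\frac12)m$ in the spectrum of $Q$. Fix one, and label the eigenvectors $e_n$ by $n=Q-c$. Choose a smooth function $\vartheta$ that vanishes on $(-\infty,-1]$ and satisfies $\vartheta(u)+\vartheta(-u)=\pi/2$. Following [12], define
$$\Theta_ce_n=\sin^2\vartheta(n/\mu)\,e_n+\sin\vartheta(n/\mu)\cos\vartheta(n/\mu)\,e_{-n}.$$
This is an orthogonal projection, equal to $0$ for $n\le-\mu$ and to $1$ for $n\ge\mu$. We claim that, for each fixed $p\ge1$ and large $t$,
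$$\|\mathrm{ad}_P^p\,\Theta_c\|\le C_p\Lambda^p, \tag{B1}$$
and that this operator acts within the window $|n|\le2\mu$.

Write $Pe_n=\alpha(n)e_{n+1}+\alpha(n-1)e_{n-1}+\beta(n)e_n$. In the window, both factors under the root in (A1) lie between $m/4$ and $3j$. Hence $|\alpha^{(p)}|\le C_p\sqrt j\,m^{1/2-p}$ for $p\ge1$. The function $\beta$ is affine, with slope at most $1$. It follows that the $p$-th derivatives of $\alpha-\alpha(0)$ and $\beta-\beta(0)$ are $O(\Lambda\mu^{-p})$ for all $p\ge0$.

Let $\mathcal S$ be the class of sums of boundedly many operators $e_n\mapsto f(n)e_{\pm n+a}$. Here $a$ is a bounded integer, and $f$ is smooth, supported in $|n|\le\mu+O(1)$, with $f^{(p)}=O(\mu^{-p})$ for all $p\ge0$. Such operators have bounded norm.

In the window, split $P=P_0+P_1$, where $P_0$ has the constant coefficients $\alpha(0),\beta(0)$. The operator $P_0$ commutes with shifts and reflections, so its commutator with an element of $\mathcal S$ involves only the differences $\alpha(0)(f(n)-f(n\pm1))$. Thus $[P_0,\mathcal S]\subset\Lambda\mathcal S$. The bounds on $\alpha$ and $\beta$ give $P_1\mathcal S,\ \mathcal SP_1\subset\Lambda\mathcal S$.

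The reflection term of $\Theta_c$ lies in $\mathcal S$. The commutator of its diagonal term with $P$ has coefficients equal to $\alpha(n)$ times differences of $\sin^2\vartheta(n/\mu)$, so it lies in $\Lambda\mathcal S$. Induction on $p$ proves (B1).

### 2. The matrices $\hat P,\hat Q,P^\flat,Q^\flat$

Let $q_0$ be the lowest eigenvalue of $Q$, and set
$$\hat Q=q_0+m\sum_c\Theta_c,\qquad P^\flat=\mathcal E_{\hat Q}(P).$$
The $\Theta_c$ are nested. Hence $\hat Q$ has spectrum in $m\mathbb Z$, satisfies (iv), and obeys $\|\hat Q-Q\|\le m$. Since $P$ is tridiagonal, it connects only equal or adjacent eigenspaces of $\hat Q$. Therefore
$$V:=P-P^\flat=\sum_c[\Theta_c,[\Theta_c,P]] .$$
The windows of different cuts are disjoint, so (B1) gives
$$\|\mathrm{ad}_P^pV\|\le C_p\Lambda^{p+1}\ \ (p\ge0),\qquad\|[V,Q]\|=O(\Lambda\mu)=O(j),\qquad\|[P,\hat Q]\|=O(m\Lambda). \tag{B2}$$

Interchanging $P$ and $Q$ defines projections $\Xi_c$ and matrices $\hat P,Q^\flat$. Statement (ii) now follows from (B2) and
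$$[\hat P,\hat Q]=[\hat P-P,\hat Q-Q]+[P,\hat Q]+[\hat P,Q]-[P,Q].$$

### 3. The matrices $P',\check P,Q'$

Call a matrix *negligible* if its norm is $O(t^{-p})$ for every $p$. The multiplet has size $O(t^{17})$, so this can be checked entry by entry.

Define $\mathcal D(Y)=P^\flat Y-YP=[P,Y]-VY$. Then $\mathcal D^p(1)$ is a sum of products of factors $\mathrm{ad}_P^{p_i}V$ with $\sum_i(p_i+1)=p$. By (B2), its norm is $O(\Lambda^p)$. If $\psi$ and $\chi$ are unit eigenvectors of $P^\flat$ and $P$, with eigenvalues $a'$ and $a$, then
$$\langle\psi,\mathcal D^p(1)\chi\rangle=(a'-a)^p\langle\psi,\chi\rangle .$$
Since $\Lambda/m=1/t$, the overlap $\langle\psi,\chi\rangle$ is negligible whenever $|a'-a|\ge m/4$.

Set $P'=m\lfloor P^\flat/m\rfloor$, which commutes with $\hat Q$. Let $H$ be the spectral projection on $P^\flat\ge lm$. If $c>lm$, the range of $\Xi_c$ lies in $P\ge lm+m/4$, so $(1-H)\Xi_c$ is negligible. If $c<lm$, then $H(1-\Xi_c)$ is negligible for the same reason. In both cases $[H,\Xi_c]$ is negligible, and so is $[P',\hat P]$.

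Both $P'$ and $\hat P$ have spectrum in $m\mathbb Z$. Hence $\mathcal E_{P'}(\hat P)-\hat P$ is negligible. Let $\check P$ be obtained from $\mathcal E_{P'}(\hat P)$ by rounding its eigenvalues to $m\mathbb Z$. It commutes with $P'$ and differs negligibly from $\hat P$.

Let $\hat H_l$ and $\check H_l$ be the eigenprojections of $\hat P$ and $\check P$ for the eigenvalue $lm$. The identity
$$\hat H_l(\hat P-\check P)\check H_{l'}=(l-l')\,m\,\hat H_l\check H_{l'}$$
shows that $A=\sum_l\hat H_l\check H_l$ differs negligibly from $1$. It satisfies $\hat PA=A\check P$, and so does its unitary polar factor $T$. This proves (iii).

Finally, set $Q'=\mathcal E_{\check P}(\hat Q)$. It commutes with $\check P$. It also commutes with $P'$, because $P'$ commutes with both $\check P$ and $\hat Q$. Moreover, $Q'=\mathcal E_{\hat P}(Q)+O(m)=Q+O(m)$. This completes (i). $\square$

## Appendix C: Proof of Proposition 6

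Write $D=(p,q)$ and $D'=(p',q')$ as lists of joint eigenvalues. The Hoffman–Wielandt inequality [17] states that the ordered eigenvalue lists of two Hermitian matrices $A,A'$ differ by at most $|A-A'|$ in Euclidean norm. Apply it in each eigenspace of the entry that is matched exactly. We obtain permutations $\pi_1,\pi_2$ with
$$q'\circ\pi_1=q,\quad\|p'\circ\pi_1-p\|_2=O(\delta j),\qquad p'\circ\pi_2=p,\quad\|q'\circ\pi_2-q\|_2=O(\delta j).$$

For a permutation $\omega$, define its displacement by
$$|\omega|^2=\|p\circ\omega-p\|_2^2+\|q\circ\omega-q\|_2^2 .$$
The displacement is subadditive under composition. For $\omega=\pi_2^{-1}\pi_1$, the pair $D'$ is conjugate to $(p\circ\omega,q)$, and $|\omega|=O(\delta j)$.

Let $M=\eta^{-12}$. Cut each cycle of $\omega$ longer than $M$ into the smallest number of arcs of length at most $M$, and close each arc into a cycle. This gives $\omega=\omega'\omega''$, where the cycles of $\omega'$ have length at most $M$, and $\omega''$ moves at most a fraction $2/M$ of the indices.

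Every permutation is a product of two involutions that preserve each of its cycles, as a rotation of a polygon is a product of two reflections. Write $\omega'=\iota_1\iota_2$ and $\omega''=\iota_3\iota_4$ in this way. The Cauchy–Schwarz inequality along each arc gives $|\iota_1|,|\iota_2|\le M|\omega|$. The bound on the support of $\omega''$ gives $|\iota_3|,|\iota_4|=O(j/\sqrt M)$. All four displacements are thus $O(\eta^6j)=O(\rho)$.

Put $p_0=p$ and $p_k=p_{k-1}\circ\iota_k$. By subadditivity, $\|p_k-p\|_2=O(\rho)$. Proposition 3(b) therefore applies to the diagonal matrices
$$P_1=p_{k-1},\qquad P_2=p_k,\qquad Q_1=q,\qquad Q_2=q\circ\iota_k .$$
Since $\iota_k^2=1$, both initial summands are conjugate to $(p_{k-1},q)$, and both final summands are conjugate to $(p_k,q)$. The four exchanges $k=1,\dots,4$ change $2\rho D$ into $2\rho D'$. $\square$
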